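\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Max{\operatorname{Max}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\eval{\operatorname{eval}}
\newcommand\ident{\mathrm{id}}
\newcommand\CC{\mathbb{C}}
\newcommand\zero{\mathbf{0}}
\newcommand\st{\mid}
\newcommand\norm[1]{\|#1\|}
\newcommand\ps[1]{\widetilde{#1}}

\begin{document}

\title{Classification and local triviality of\\ quotient vector bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resende and Santos classified the open quotients of a trivial vector bundle $A\times X\to X$ by continuous maps from $X$ into hyperspaces of linear subspaces of $A$, and gave a criterion for those of constant finite rank to be locally trivial. We give a shorter, self-contained proof of these results. The basic classification comes from one identity of sets. Local triviality comes from one application of the tube lemma, which shows that a bundle of constant finite rank with Hausdorff fibers is locally trivial exactly when its zero section is closed. The original hypothesis that $A$ be Hausdorff and locally convex is not needed, and neither is first countability of $X$ in the classification of Banach bundles.
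\end{abstract}

\tableofcontents

\section{Introduction}

In the theory of operator algebras one often has to build a bundle out of a vector space whose elements are to become its sections. Motivated by Fell bundles on groupoids, Resende and Santos \cite{RS} studied the topology of this construction. For a topological vector space $A$ and a space $X$, their \emph{quotient vector bundles} are the bundles $\pi$ that fit into a triangle
\[
\xymatrix{
A\times X\ar@{->>}[rr]^q\ar[rd]&&E\ar[dl]^{\pi}\\
&X
}
\]
with $q$ continuous, open, surjective, and linear on fibers. Banach bundles over locally compact Hausdorff spaces are examples (\cite[Th.~4.2]{RS}; Theorem~\ref{thm:banach} below).

Such a bundle is determined by its \emph{kernel map} $\kappa(x)=\ker q(-,x)$. This takes values in the set $\Sub A$ of linear subspaces of $A$, and in the subset $\Max A$ of closed ones when the fibers are Hausdorff. The main theorem of \cite{RS} reads the properties of the bundle from $\kappa$. It has four parts, of which the last three concern bundles with Hausdorff fibers.
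\begin{itemize}
\item A map $X\to\Sub A$ is a kernel map if and only if it is continuous for the lower Vietoris topology, and the bundle is then the pullback of a universal one (\cite[Th.~5.3, 5.4]{RS}; Theorem~\ref{thm:vietoris} and Corollary~\ref{cor:universal}).
\item If the zero section is closed then $\kappa$ is continuous for the Fell topology. The converse holds for first countable $A$ and $X$ (\cite[Th.~5.7]{RS}; Theorem~\ref{thm:fell}).
\item For normed $A$, the quotient norm is continuous if and only if $\kappa$ is continuous for the closed balls topology. For complete $A$ and first countable Hausdorff $X$ this characterizes Banach bundles (\cite[Th.~5.12, Cor.~5.13]{RS}; Theorem~\ref{thm:balls}).
\item For Hausdorff locally convex $A$, in constant finite rank, local triviality is equivalent to a neighborhood condition on $\kappa$, which holds whenever the norm is continuous (\cite[Th.~6.8, 6.9, Cor.~6.10]{RS}; Theorem~\ref{thm:loctriv} and its corollaries).
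\end{itemize}
We prove all four parts, dropping first countability from the third and both hypotheses on $A$ from the fourth. No result of \cite{RS} is assumed. Beyond elementary topology and normed space theory we quote only the existence of sections of Banach bundles. It is needed, as in \cite{RS}, just for the statements about locally compact base spaces.

The largest saving is in the fourth part. In \cite{RS} it is reached through three lemmas and three theorems (6.4--6.9), which pass through projection families, neighborhoods of compact sets, and a convexity argument. Here it follows from Lemma~\ref{lem:frame}, where the complement of a coordinate box in $E$ is written as the projection of a closed set along a compact factor. In the first part, identity \eqref{eq:saturation} replaces a reduction to neighborhoods of the origin and the computation that follows it. The third part is immediate once the closed balls topology is recognized as the Wijsman topology. For the second part we keep the argument of \cite{RS}. We finish with a short proof of their comparison with Grassmannians.

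The later papers \cite{RS2,Santos} take the classification from \cite{RS}, and we know of no other proof of the four parts in this generality. For bundles of Banach spaces, local triviality in constant finite rank appears earlier in Gierz \cite[Th.~18.5]{Gierz}; see the discussion in \cite{Chirvasitu}, and \cite[Prop.~147]{Trettel} for smooth families. Lemma~\ref{lem:frame} is a version with parameters of Tychonoff's theorem that $\CC^n$ has only one Hausdorff vector topology, and its mechanism is the classical closed graph criterion for maps into a compact space. Its closest antecedent is \cite[Lemma~6.2]{RS}, where a similar compact set is built inside $A$ from one fixed vector, giving continuity in the base variable only. Placing that set in the space of coefficients makes it independent of the vector, and this yields joint continuity.

\section{Preliminaries}

\paragraph{Topological spaces.}

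Vector spaces are complex. No separation axiom is implicit, either for topological vector spaces or for compact spaces. Two elementary facts do most of the work:
\begin{itemize}
\item a continuous open surjection is a quotient map;
\item if $K$ is compact, the projection $Y\times K\to Y$ is a closed map for every space $Y$ (the \emph{tube lemma}).
\end{itemize}

\paragraph{Linear bundles.}

A \emph{linear bundle} is a continuous surjection $\pi:E\to X$ whose fibers $E_x$ are vector spaces, in such a way that addition $E\times_XE\to E$, scalar multiplication $\CC\times E\to E$, and $x\mapsto 0_x$ are continuous. We write
\[
E_W=\pi^{-1}(W)\;,\qquad \zero=\{0_x\st x\in X\}\;.
\]
An \emph{isomorphism} is a fiberwise linear homeomorphism over the base. The bundle has \emph{rank $n$} if every fiber has dimension $n$, and it is \emph{locally trivial} if every $x$ has an open neighborhood $W$ with $E_W\cong E_x\times W$.

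\begin{lemma}\label{lem:zero}
Let $\pi:E\to X$ be a linear bundle.
\begin{enumerate}
\item If $E$ is Hausdorff, or if $\pi$ is locally trivial with Hausdorff fibers, then $\zero$ is closed.
\item If $\zero$ is closed and $X$ is Hausdorff, then $E$ is Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the first case, $\zero$ is where the continuous maps $\ident_E$ and $e\mapsto 0_{\pi(e)}$ agree. In the second, it meets each trivial piece $E_x\times W$ in the closed subset $\{0\}\times W$, and these pieces form an open cover of $E$.

(2) The diagonal of $E$ is the preimage of $\zero$ under subtraction. So it is closed in $E\times_XE$, which is closed in $E\times E$.
\end{proof}

\section{Quotient vector bundles}

\paragraph{Bundles and kernel maps.}

A \emph{quotient vector bundle} $(\pi,A,q)$ consists of a linear bundle $\pi:E\to X$, a topological vector space $A$, and a continuous open surjection $q:A\times X\to E$ over $X$ that is linear on fibers. Its \emph{kernel map} is
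\[
\kappa:X\to\Sub A\;,\qquad \kappa(x)=\{a\in A\st q(a,x)=0_x\}\;.
\]
In the other direction, any map $\kappa:X\to\Sub A$ \emph{induces} a quotient space $q:A\times X\to E$, obtained by identifying $(a,x)$ with $(b,x)$ when $a-b\in\kappa(x)$, and a continuous projection $\pi:E\to X$. Since continuous open surjections are quotient maps, a quotient vector bundle is isomorphic, compatibly with $q$, to the one induced by its kernel map.

\begin{lemma}\label{lem:induced}
If the map $q$ induced by $\kappa$ is open, then $(\pi,A,q)$ is a quotient vector bundle with kernel map $\kappa$. Moreover $\pi$ is open and $E_x\cong A/\kappa(x)$ as topological vector spaces, so $E_x$ is Hausdorff if and only if $\kappa(x)$ is closed.
\end{lemma}

\begin{proof}
The continuous surjections $\CC\times A\times X\to\CC\times E$ and $A\times A\times X\to E\times_XE$ defined by $q$ are open; the second one sends an open box $U\times U'\times W$ to the trace of $q(U\times W)\times q(U'\times W)$ on $E\times_XE$. So they are quotient maps, and the operations of $A$ descend to continuous operations on $E$. The zero section is the continuous map $q(0,-)$. Finally, for nonempty open $U$ we have $\pi(q(U\times W))=W$ and $q(U\times\{x\})=q(U\times X)\cap E_x$, so both $\pi$ and $q(-,x):A\to E_x$ are open.
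\end{proof}

Because $q$ is a quotient map, $\zero$ is closed in $E$ if and only if the set
\[
Z=q^{-1}(\zero)=\{(a,x)\st a\in\kappa(x)\}
\]
is closed in $A\times X$.

\paragraph{Normed bundles.}

For normed $A$, with open balls $B_\varepsilon(a)$, the \emph{quotient norm} on $E$ is $\norm{q(a,x)}=d(a,\kappa(x))$. Directly from this definition,
\begin{equation}\label{eq:tube}
q\bigl(B_\varepsilon(0)\times W\bigr)=\{e\in E_W\st\norm e<\varepsilon\}\;.
\end{equation}
Hence the quotient norm is upper semicontinuous, and the sets \eqref{eq:tube}, with $\varepsilon>0$ and $W\ni x$ open, form a local basis at $0_x$.

\section{Banach bundles}

\paragraph{Definition and sections.}

Following \cite[II.13.4]{FD}, a \emph{Banach bundle} is a continuous open surjection $\pi:E\to X$ of Hausdorff spaces whose fibers are Banach spaces, such that addition, multiplication by each fixed scalar, and the norm are continuous, and the sets $\{e\in E_W\st\norm e<\varepsilon\}$ with $\varepsilon>0$ and $W\ni x$ open form a local basis at $0_x$. The last axiom gives, for nets,
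\begin{equation}\label{eq:net}
\pi(e_\alpha)\to x\ \text{ and }\ \norm{e_\alpha}\to0\quad\Longrightarrow\quad e_\alpha\to 0_x\;.
\end{equation}
Thus the zero section is continuous, and so is scalar multiplication, because $\lambda_\alpha e_\alpha=\lambda e_\alpha+(\lambda_\alpha-\lambda)e_\alpha$. So $\pi$ is a linear bundle.

The theorem of Douady and dal Soglio-H\'erault \cite[Appendix~C]{FD} states that, when $X$ is locally compact Hausdorff, a Banach bundle has \emph{enough sections}: every point of $E$ is a value of a continuous global section.

\paragraph{Locally compact base spaces.}

Let $C_0(\pi)$ be the space of continuous sections vanishing at infinity, with the supremum norm. The rescaling in the next proof is the one that \cite{RS} uses to compare norms. It also gives openness.

\begin{theorem}\label{thm:banach}
If $\pi:E\to X$ is a Banach bundle and $X$ is locally compact, then $(\pi,C_0(\pi),\eval)$ is a quotient vector bundle whose quotient norm is the given continuous norm.
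\end{theorem}

\begin{proof}
Evaluation is linear on fibers. It is continuous by \eqref{eq:net}, since $s_\alpha(x_\alpha)=s(x_\alpha)+(s_\alpha-s)(x_\alpha)$.

Every $e\in E_x$ equals $t(x)$ for some $t\in C_0(\pi)$ with $\norm t_\infty=\norm e$. Indeed, for $e\neq0_x$ take a section $s$ through $e$, make its support compact with a cutoff function equal to $1$ at $x$, and put
\[
t(y)=\frac{\norm e}{\max(\norm e,\norm{s(y)})}\,s(y)\;.
\]
It follows that evaluation is surjective, that the two norms agree, and that for all $s\in C_0(\pi)$
\[
\eval\bigl(B_\varepsilon(s)\times W\bigr)=\{e\in E_W\st\norm{e-s(\pi(e))}<\varepsilon\}\;.
\]
This set is open when $W$ is.
\end{proof}

\section{Classifying spaces}

\paragraph{Lower Vietoris topology.}

This is the topology on $\Sub A$ generated by the sets $\ps U=\{P\st P\cap U\neq\emptyset\}$ with $U\subset A$ open.

\begin{theorem}\label{thm:vietoris}
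The map $q$ induced by $\kappa:X\to\Sub A$ is open if and only if $\kappa$ is continuous for the lower Vietoris topology. Hence these continuous maps are exactly the kernel maps of quotient vector bundles.
\end{theorem}

\begin{proof}
Since $q(U\times W)=q(U\times X)\cap E_W$, the map $q$ is open if and only if, for every open $U\subset A$, the set
\[
S_U=q^{-1}\bigl(q(U\times X)\bigr)=\{(a,x)\st a+p\in U\text{ for some }p\in\kappa(x)\}
\]
is open. By the continuity of addition,
\begin{equation}\label{eq:saturation}
S_U=\bigcup\bigl\{B\times\kappa^{-1}(\ps C)\st B,C\subset A\text{ open},\ B+C\subset U\bigr\}\;,
\end{equation}
so $S_U$ is open if $\kappa$ is continuous. Conversely, if $S_U$ is open then so is its slice $\{x\st(0,x)\in S_U\}=\kappa^{-1}(\ps U)$. The last assertion follows from Lemma~\ref{lem:induced}.
\end{proof}

\paragraph{Universal bundles.}

In particular, the identity of $\Sub A$ induces a quotient vector bundle $(\pi_A:E_A\to\Sub A,A,q_A)$.

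\begin{corollary}\label{cor:universal}
A quotient vector bundle $(\pi,A,q)$ is isomorphic to the pullback of $\pi_A$ along its kernel map $\kappa$. Its fibers are Hausdorff if and only if $\kappa(X)\subset\Max A$.
\end{corollary}

\begin{proof}
The map $(a,x)\mapsto\bigl(q_A(a,\kappa(x)),x\bigr)$ is a continuous surjection of $A\times X$ onto the pullback, linear on fibers and with kernels $\kappa(x)$. It is open because it sends $U\times W$ to the trace of $q_A(U\times\Sub A)\times W$. So the pullback is also the bundle induced by $\kappa$. The claim about fibers is in Lemma~\ref{lem:induced}.
\end{proof}

\paragraph{Fell topology.}

This topology on $\Max A$ is generated by the lower Vietoris topology and the sets $\check K=\{P\st P\cap K=\emptyset\}$ with $K\subset A$ compact \cite{Fell}.

\begin{theorem}\label{thm:fell}
Let $\kappa:X\to\Max A$ be the kernel map of a quotient vector bundle. If $\zero$ is closed then $\kappa$ is continuous for the Fell topology. The converse holds if $A$ and $X$ are first countable.
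\end{theorem}

\begin{proof}
The complement of $\kappa^{-1}(\check K)$ is the projection of $Z\cap(K\times X)$ to $X$. By the tube lemma it is closed if $Z$ is.

For the converse it suffices to show that $Z$ is sequentially closed. Suppose that $(a_i,x_i)\in Z$ converges to $(a,x)\notin Z$. As $\kappa(x)$ is closed, after discarding finitely many terms it misses the compact set $K=\{a,a_1,a_2,\ldots\}$. Then $\kappa(x_i)$ misses $K$ for large $i$, contradicting $a_i\in\kappa(x_i)$.
\end{proof}

When $A$ and $X$ are first countable and $X$ is Hausdorff, Lemma~\ref{lem:zero} shows that the two conditions are also equivalent to $E$ being Hausdorff.

\paragraph{The closed balls topology.}

For normed $A$, this topology on $\Max A$ is generated by the lower Vietoris topology and the sets $\{P\st d(a,P)>r\}$ with $a\in A$ and $r>0$. Now $\{P\st d(a,P)<r\}=\ps{B_r(a)}$, and every $\ps U$ is a union of such sets. So the closed balls topology is the coarsest one that makes all the functions $d(a,-)$ continuous. This is the well known Wijsman topology \cite{Beer}; for its description on subspaces by quotient norms see also \cite[\S3.2]{CRF}.

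\begin{theorem}\label{thm:balls}
Let $A$ be normed and let $\kappa:X\to\Max A$ be the kernel map of a quotient vector bundle $(\pi,A,q)$. The following are equivalent, and they imply that $\zero$ is closed:
\begin{enumerate}
\item $\kappa$ is continuous for the closed balls topology;
\item the quotient norm is continuous on $E$.
\end{enumerate}
If $A$ is complete and $X$ is Hausdorff, they hold if and only if $\pi$ is a Banach bundle under the quotient norm.
\end{theorem}

\begin{proof}
Consider the function $f(a,x)=d(a,\kappa(x))=\norm{q(a,x)}$. Condition (1) says that $f$ is continuous in $x$ for each $a$. Condition (2) says that $f$ is jointly continuous, because $q$ is a quotient map. These are equivalent because $|f(a,x)-f(b,x)|\le\norm{a-b}$. They imply that $\zero=\{e\st\norm e=0\}$ is closed.

If moreover $A$ is complete and $X$ is Hausdorff, then the fibers $A/\kappa(x)$ are Banach spaces and $E$ is Hausdorff by Lemma~\ref{lem:zero}. The other axioms of a Banach bundle are given by Lemma~\ref{lem:induced} and \eqref{eq:tube}. Conversely, a Banach bundle satisfies (2) by definition.
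\end{proof}

Applying Theorems~\ref{thm:balls} and~\ref{thm:fell} to the identity map of $\Max A$ with the closed balls topology shows that this topology contains the Fell topology.

\section{Finite rank and local triviality}

\paragraph{Frames.}

The following lemma holds for all linear bundles, quotient or not.

\begin{lemma}\label{lem:frame}
Let $\pi:E\to X$ be a linear bundle of finite rank $n$ with $\zero$ closed. Let $s_1,\ldots,s_n$ be continuous sections, and let $D$ be the set of points $x$ where $s_1(x),\ldots,s_n(x)$ is a basis of $E_x$. Then $D$ is open, and
\[
\phi:\CC^n\times D\to E_D\;,\qquad \phi(z,x)=\textstyle\sum_i z_is_i(x)\;,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The map $\phi$ is a continuous bijection, linear on fibers. Fix an open set $U\subset\CC^n$. From the unit sphere of $\CC^n\times\CC$ remove the relatively open set of points $(z,t)$ with $t\neq0$ and $z/t\in U$, and call the remaining compact set $K$. We claim that
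\begin{equation}\label{eq:key}
E\setminus\phi(U\times D)=\bigl\{e\in E\st \textstyle\sum_i z_is_i(\pi(e))-te\in\zero\text{ for some }(z,t)\in K\bigr\}\;.
\end{equation}
Indeed, let $e\in E_x$. If $x\notin D$, the vectors $s_i(x)$ satisfy a linear relation with $(z,0)\in K$, so $e$ belongs to both sides. If $x\in D$, write $e=\phi(w,x)$. The condition in \eqref{eq:key} then reads $z=tw$, and this has a solution in $K$ exactly when $w\notin U$.

The right hand side of \eqref{eq:key} is the projection of a closed subset of $E\times K$. So $\phi(U\times D)$ is open in $E$, by the tube lemma. Taking $U=\CC^n$ we see that $E_D$ is open, and hence so is $D=\{x\st 0_x\in E_D\}$. Finally, $\phi(U\times W)=\phi(U\times D)\cap E_W$ is open for every open $W\subset D$, so $\phi$ is a homeomorphism.
\end{proof}

\paragraph{Local triviality.}

Condition (3) below is the criterion of \cite[Th.~6.8]{RS}. Here $A$ and $X$ are arbitrary.

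\begin{theorem}\label{thm:loctriv}
For a quotient vector bundle $(\pi,A,q)$ of finite rank $n$ with kernel map $\kappa:X\to\Max A$, the following are equivalent:
\begin{enumerate}
\item $\pi$ is locally trivial;
\item $\zero$ is closed;
\item whenever $b\notin\kappa(x)$, there is a neighborhood $U$ of $0$ in $A$ such that $\kappa(y)\cap(b+U)=\emptyset$ for all $y$ in a neighborhood of $x$;
\item for every $n$-dimensional subspace $V\subset A$, the set $D_V$ of points $x$ with $\kappa(x)\cap V=\{0\}$ is open, and $q$ restricts to an isomorphism $V\times D_V\to E_{D_V}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) says that the complement of $Z$ is open, so it is equivalent to (2). Lemma~\ref{lem:zero} gives $(1)\Rightarrow(2)$. We have $(4)\Rightarrow(1)$ because $x\in D_V$ for any algebraic complement $V$ of $\kappa(x)$.

For $(2)\Rightarrow(4)$ take a basis $a_1,\ldots,a_n$ of $V$ and apply Lemma~\ref{lem:frame} to the sections $s_i=q(a_i,-)$, for which $D=D_V$. The homeomorphism $\phi$ is the composite of the continuous bijections $\CC^n\times D\to V\times D\to E_D$, so both are homeomorphisms.
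\end{proof}

\paragraph{Normed bundles and Banach bundles.}

It remains to combine this with the classification.

\begin{corollary}
A quotient vector bundle of constant finite rank with kernel map $\kappa:X\to\Max A$ is locally trivial, and trivial over every $D_V$, in each of the following cases:
\begin{enumerate}
\item $A$ is normed and $\kappa$ is continuous for the closed balls topology;
\item $A$ and $X$ are first countable and $\kappa$ is continuous for the Fell topology;
\item $E$ is Hausdorff.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\zero$ is closed by Theorem~\ref{thm:balls}, Theorem~\ref{thm:fell}, and Lemma~\ref{lem:zero}, respectively.
\end{proof}

\begin{corollary}
A Banach bundle of constant finite rank is locally trivial if it has enough sections, and in particular if its base is locally compact.
\end{corollary}

\begin{proof}
The set $\zero$ is closed because the norm is continuous. Apply Lemma~\ref{lem:frame} to sections through a basis of any given fiber.
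\end{proof}

\section{Grassmannians}

Let $A$ be a Hausdorff vector space, let $F_k\subset A^k$ be the space of linearly independent $k$-tuples, and let $p:F_k\to\Gr(k,A)$ send each tuple to its span. The Grassmannian topology on the set $\Gr(k,A)$ of $k$-dimensional subspaces is the quotient topology defined by $p$. The next statement contains \cite[Th.~7.2, Cor.~7.3]{RS}.

\begin{theorem}
On $\Gr(k,A)$ the Grassmannian, lower Vietoris, and Fell topologies coincide. In particular $\Gr(k,\CC^n)$ is the subspace of $\Max\CC^n$ formed by the elements of codimension $n-k$.
\end{theorem}

\begin{proof}
The set $F_k$ is open in $A^k$ by the tube lemma, since its complement is the projection of the closed set of pairs $(a,z)$ with $z$ in the unit sphere of $\CC^k$ and $\sum_i z_ia_i=0$.

Give $\Gr(k,A)$ the lower Vietoris topology. Then $p$ is continuous, because $p^{-1}(\ps U)$ is the union over $z\in\CC^k$ of the open sets $\{a\in F_k\st\sum_i z_ia_i\in U\}$. It is open, because it maps an open box $U_1\times\cdots\times U_k\subset F_k$ onto $\Gr(k,A)\cap\bigcap_i\ps{U_i}$. So $p$ is a quotient map, and the first two topologies agree.

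Finally, the preimage of $Z=\{(b,P)\st b\in P\}$ under the continuous open surjection $\ident\times p:A\times F_k\to A\times\Gr(k,A)$ is $(A\times F_k)\setminus F_{k+1}$, which is closed. So $Z$ is closed, and by Theorem~\ref{thm:fell} the inclusion $\Gr(k,A)\to\Max A$ is continuous for the Fell topology of $\Max A$. As the Fell topology contains the lower Vietoris topology, they agree on $\Gr(k,A)$.
\end{proof}

\end{document}
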